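\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\hCH}{\widehat{\mathrm{CH}}}
\DeclareMathOperator{\CH}{CH}
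\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\MSL}{MSL}
\DeclareMathOperator{\SL}{SL}

\title[Elliptic classes and the McKay correspondence]{Elliptic classes of conical singularities and the McKay correspondence in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of any characteristic, we construct an elliptic class for singular varieties that are \'etale locally products of weighted cones with smooth varieties. The class is computed by every crepant resolution, log resolution or tame orbifold that is compatible with the cones. As applications, we prove the McKay correspondence for elliptic genera for finite groups of order prime to the characteristic, and the invariance of Krichever's genus under all flops of conical type. In characteristic zero these statements are due to Borisov--Libgober and Wang, and rest on weak factorization. Our proof uses neither weak factorization nor resolution of singularities.
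\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Goresky and MacPherson asked which Chern numbers can be defined for singular varieties in such a way that any small resolution computes them. Totaro \cite{Totaro} showed that there is at most one source of such numbers: the quotient of the rational complex cobordism ring by classical flops is the image of the elliptic genus of Krichever and H\"ohn \cite{Kr,H}. Borisov--Libgober \cite{BL03} and Wang \cite{Wang} then proved that this genus is invariant under all $K$-equivalences of complex projective manifolds. Borisov and Libgober extended it to log terminal varieties, and proved the McKay correspondence for it \cite{BL05}. These results depend on the weak factorization theorem \cite{AKMW}.

Levine, Yang and Zhao carried Totaro's theorem over to an arbitrary perfect field, first for $\MGL$ with rational coefficients \cite{LYZ1}, and then for $\MSL$ with $2$ and the exponential characteristic inverted \cite{LYZ2}. So the upper bound in the Goresky--MacPherson problem holds in every characteristic. The other half of the problem is to define the elliptic genus of a singular variety and to compare it with resolutions. In characteristic $p$ we know of no general result of this kind beyond the explicit flops of \cite{LYZ1}.

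Even the $\chi_y$-genus is difficult there. Annala, Satriano and Sundbo \cite{ASS} prove that birational Calabi--Yau varieties have the same Hodge numbers, assuming resolution of singularities, and unconditionally in dimension at most four. Resolution in large characteristic was recently announced in \cite{PS}, which also reports the release of a formalized proof for all characteristics. The known deduction of weak factorization requires resolution to be functorial \cite{AT}. In this paper we use no form of resolution in positive characteristic.

\subsection{Main theorems}
Let $k$ be an algebraically closed field of any characteristic. Roughly speaking, a variety $Y$ over $k$ is \emph{conical} if it is stratified so that, along each stratum, it is \'etale locally the product of a smooth variety with a weighted cone. The weight of the canonical class of each cone is required to be non-zero, and the weight filtrations are required to glue along the strata. Tame quotients, generic determinantal varieties of square matrices, and log terminal varieties with isolated weighted homogeneous singularities are examples.

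A \emph{model} of $Y$ is a triple $(M,G,D)$, where $M$ is smooth, $G$ is a finite group of order invertible in $k$, $M/G\to Y$ is projective and birational, and $D$ is a normal crossings divisor such that $K_M+D$ is the pull-back of $K_Y$. A model is \emph{compatible} if it is locally pulled back from $\Gm$-equivariant models of the cones. The precise definitions are in \S\ref{sec:conical}. We write $\Ell(M,G,D)\in\CH_*(Y)_\C$ for the push-forward of the orbifold elliptic class of \cite{BL05}, recalled in \S\ref{sec:models}.

\begin{thm}\label{thm:main}
Every conical variety $Y$ over $k$ has an elliptic class $\Ell(Y)\in\CH_*(Y)_\C$, constructed without reference to any resolution, such that
\[
\Ell(M,G,D)=\Ell(Y)
\]
for every compatible model $(M,G,D)$. In particular, the elliptic classes of any two compatible crepant resolutions have the same push-forward to $Y$. If $k$ has characteristic zero and $Y$ is log terminal, then $\Ell(Y)$ is the class of Borisov and Libgober.
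\end{thm}

For quotient singularities, compatibility of crepant resolutions turns out to be automatic. This gives the McKay correspondence.

\begin{thm}\label{thm:mckay}
Let $G$ be a finite group of order invertible in $k$, acting on a smooth quasi-projective variety $M$, freely in codimension one. Let $X\to M/G$ be any projective crepant resolution. Then
\[
\Ell(X,1,0)=\Ell(M,G,0)\quad\text{in }\CH_*(M/G)_\C .
\]
If $M$ is projective, the elliptic genus of $X$ is therefore the orbifold elliptic genus of $(M,G)$, and
\begin{equation}\label{eq:chi}
\sum_i(-y)^i\chi(X,\Omega^i)=\sum_{[h]}\sum_{\alpha}y^{\alpha}\sum_{i,j}(-1)^j(-y)^i\dim H^j(M^h_\alpha,\Omega^i)^{C_G(h)} .
\end{equation}
Here $[h]$ runs over the conjugacy classes of $G$, and $M^h_\alpha\subset M^h$ is the union of the components of age $\alpha$.
\end{thm}

Neither $M$ nor $X$ is assumed to lift to characteristic zero. For the next statement, let $\phi$ be the algebraic Krichever genus, and let $\mathcal I_{fl}$ and $\mathcal I^{\SL}_{fl}$ be the ideals of flops and of $\SL$-flops of \cite{LYZ1,LYZ2}.

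\begin{cor}\label{cor:flops}
Let $\tilde X_1,\tilde X_2$ be compatible crepant resolutions of a conical variety $\tilde Y$. Let $Y\subset\tilde Y$ be the zero scheme of a section of a vector bundle $\cE$, possibly of rank zero. Suppose that $Y$ is projective, and that its preimages $X_i\subset\tilde X_i$ are smooth of codimension $\operatorname{rk}\cE$. Then $\phi(X_1)=\phi(X_2)$. Hence $[X_1]-[X_2]$ lies in $\mathcal I_{fl}\otimes\Q$, and it lies in $\mathcal I^{\SL}_{fl}$ if both $X_i$ have trivial canonical bundle.
\end{cor}

Classical flops are the case where the cone is an ordinary double point of dimension three. The singularities of $Y$ itself need not be weighted homogeneous.

\begin{remark}
We do not prove that every $K$-equivalence in characteristic $p$ preserves the elliptic genus, and we do not treat wild quotients. Our argument needs local $\Gm$-actions, which a general $K$-equivalence is not known to have. Also, if $Y$ has no compatible model, we do not know whether $\Ell(Y)$ is independent of the chosen filtrations.
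\end{remark}

\subsection{Rigidity on cones}
Suppose the elliptic class is known away from the deepest stratum $S$ of $Y$. Degenerate $Y$ to a bundle of cones $Z\to S$. The $\Gm$-equivariant class of $Z$ should be the Taylor expansion of a meromorphic function $L(t)$ on $\C$. The poles of $L$ are governed by the fixed loci of finite subgroups of $\Gm$ in $Z\smallsetminus S$, where the singularities are milder. Since the canonical class of the cone has non-zero weight, $L$ is a section of a non-trivial line bundle of degree zero on an elliptic curve. Such a section is uniquely determined by its principal parts, and these can be prescribed freely. Uniqueness compares different models, and existence constructs $\Ell(Y)$.

Several ideas here come from earlier work. The use of poles and quasi-periodicity goes back to the rigidity theorems \cite{BT,Kr,H,Liu}. Classes on fixed loci indexed by points of an elliptic curve are those of Grojnowski \cite{Gr} and Rosu \cite{Ro}. Waelder \cite{Wae1,Wae2} related rigidity to changes of variables and to the local McKay correspondence over $\C$. Han and Liu \cite{HL} treat a single smooth blow-up by localization on the deformation to the normal cone. Okounkov \cite{Ok} constructs elliptic stable envelopes by solving interpolation problems one stratum at a time. The description of crepant valuations in \S\ref{sec:mckay} is that of Ito and Reid \cite{IR}, see also Kaledin \cite{Ka}; we include a proof valid in characteristic $p$.

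\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we collect facts on theta functions, equivariant Chow groups and fixed loci. Conical varieties and their degenerations are the subject of \S\ref{sec:conical}. In \S\ref{sec:models} we study the twisted elliptic classes of a model. We prove Theorem~\ref{thm:main} in \S\ref{sec:class}, Theorem~\ref{thm:mckay} in \S\ref{sec:mckay}, and Corollary~\ref{cor:flops} in \S\ref{sec:flops}.

\section{Preliminaries}\label{sec:prelim}

Schemes are separated and of finite type over $k$, unless stated otherwise. Chow groups have complex coefficients.

\subsection{Theta functions}
Fix $\tau$ in the upper half plane and $z\in\C\smallsetminus(\Q+\Q\tau)$. Put $E=\C/(\Z+\Z\tau)$, and $y^\alpha=e^{2\pi i\alpha z}$ for real $\alpha$. Identities between classes of models, once proved for these $z$, extend to other $z$ by continuity.

Let $\theta$ be the odd Jacobi theta function. It has simple zeros on $\Z+\Z\tau$ and no other zeros, and it satisfies $\theta(u+1)=-\theta(u)$ and $\theta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\theta(u)$. For $\alpha\in\Q\smallsetminus0$ put
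\[
R^\alpha(u)=\frac{\theta(u-\alpha z)}{\theta(u)} .
\]
Then $R^\alpha(u+1)=R^\alpha(u)$ and $R^\alpha(u+\tau)=y^\alpha R^\alpha(u)$. We write a lift of $u\in E$ as $\tilde u=u_1+u_2\tau$ with $u_1,u_2$ real. The function
\[
R^\alpha_u(x)=y^{-\alpha u_2}R^\alpha(\tilde u+x)
\]
does not depend on the lift, and for $b\in E$ we have
\begin{equation}\label{eq:shift}
R^\alpha_u(x+\tilde b)=y^{\alpha b_2}R^\alpha_{u+b}(x).
\end{equation}

\begin{lemma}\label{lem:cousin}
Let $\omega\in\Q\smallsetminus0$ and let $W$ be a complex vector space. Let $p_b\in t^{-1}W[t^{-1}]$ be given for $b\in E$, with almost all $p_b$ zero. There is a unique meromorphic function $L$ on $\C$, with values in a finite-dimensional subspace of $W$, such that
\begin{equation}\label{eq:period}
L(t+1)=L(t),\qquad L(t+\tau)=y^\omega L(t),
\end{equation}
and such that $y^{-\omega b_2}L(\tilde b+t)$ has principal part $p_b$ at $t=0$ for every $b$.
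\end{lemma}

\begin{proof}
The equations \eqref{eq:period} define a line bundle of degree zero on $E$. It is non-trivial since $\omega z\notin\Z+\Z\tau$. Hence its $H^0$ and $H^1$ vanish.
\end{proof}

\subsection{Equivariant Chow groups}
For a $\Gm$-scheme $V$, put $V_N=V\times^{\Gm}(\A^{N+1}\smallsetminus0)$. This is a Zariski locally trivial bundle over $\PP^N$ with fibre $V$. Let
\[
\hCH(V)=\varprojlim_N\CH_*(V_N)=\prod_d\CH^{\Gm}_d(V),
\]
the limit being taken along Gysin maps. It is a module over $\C[[t]]$, where $t$ is the first Chern class of the standard character. We use the following facts from \cite{EG1,EG2}.

First, for a closed invariant $V'\subset V$, the sequence
\begin{equation}\label{eq:exact}
\hCH(V')\to\hCH(V)\to\hCH(V\smallsetminus V')\to0
\end{equation}
is exact. Second, if $i:V^{\Gm}\to V$ is the inclusion of the fixed locus, then
\[
i_*:\CH_*(V^{\Gm})[[t]]\to\hCH(V)
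\]
is injective, and becomes bijective after inverting $t$. We denote the inverse by $\loc$. It commutes with proper push-forward. Third, for smooth $V$, the map $\loc$ is restriction to $V^{\Gm}$ followed by division by the equivariant Euler class of the normal bundle.

\subsection{Fixed loci}
Let $A$ be a diagonalizable group scheme with character group $A^\vee$, and let $A(E)=\Hom(A^\vee,E)$. For $a\in A(E)$, let $A_a\subset A$ be the subgroup scheme with character group $A^\vee/\ker a$. It may be non-reduced. For an $A$-scheme $V$ we write $V^a$ for the fixed scheme of $A_a$. If $V\to B$ is smooth and invariant, then $V^a\to B$ is smooth \cite[Proposition A.8.10]{CGP}.

The restriction of an equivariant vector bundle to a component of $V^a$ is a sum of eigenbundles for $A_a$. Thus each of its Chern roots $x_i$ carries a \emph{label} $u_i\in E$, the value of $a$ on the corresponding character. For the relative tangent bundle of $V/B$, the roots with label $0$ are those of $V^a/B$.

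\section{Conical varieties and their degenerations}\label{sec:conical}

The induction requires us to work in families, so let $B$ be a smooth variety.

\subsection{Definitions}
A \emph{filtered stratification} of a scheme $Y$ is a partition $Y=S_0\sqcup\dots\sqcup S_r$ into reduced locally closed subschemes, possibly empty, such that each $Y_j=S_0\cup\dots\cup S_j$ is open. For each $j\ge1$ it includes a decreasing multiplicative filtration $F_j^\bullet$ of $\cO_{Y_j}$ by ideals, with $F_j^0=\cO_{Y_j}$ and with $F_j^1$ the ideal of $S_j$. We call $r$ the \emph{depth}.

A \emph{cone} is a normal $\Q$-Gorenstein affine variety $C$ with a grading $k[C]=\bigoplus_{m\ge0}k[C]_m$, $k[C]_0=k$, and a $\Gm$-invariant filtered stratification, subject to two conditions. The last stratum is the vertex $0$, with filtration $F^m=\bigoplus_{l\ge m}k[C]_l$. The weight $\omega(C)\in\Q$ of $\Gm$ on the fibre of $-K_C$ at the vertex is non-zero. Our signs are such that $\omega(\A^n)=n$ for the standard grading.

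\begin{definition}\label{def:conical}
A $B$-scheme $Y$ with a filtered stratification is \emph{conical over $B$} if $S_0$ is dense in $Y$ and smooth over $B$, and if every closed point of $S_j$, $j\ge1$, lies in the image of a \emph{chart}. A chart is a pair of \'etale $B$-morphisms
\[
Y_j\longleftarrow U\longrightarrow C\times V,
\]
where $C$ is a cone of depth $j$ and $V$ is smooth over $B$, such that the filtered stratifications pulled back to $U$ from $Y_j$ and from $C$ agree. A \emph{conical variety} is a variety that is conical over $\Spec k$.
\end{definition}

\begin{definition}\label{def:model}
A \emph{model} of $Y/B$ is a triple $(M,G,D)$ as follows.
\begin{enumerate}
\item $G$ is a finite group of order invertible in $k$, and $M$ is a $G$-scheme, smooth over $B$, with a projective invariant morphism $\pi:M\to Y$. The open set $\pi^{-1}(S_0)$ is dense in $M$ and is a $G$-torsor over $S_0$.
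\item $D=\sum_\nu(1-\alpha_\nu)D_\nu$ with $\alpha_\nu\in\Q\smallsetminus0$. The $D_\nu$ are $G$-invariant divisors, smooth over $B$ and disjoint from $\pi^{-1}(S_0)$, and their sum has normal crossings over $B$. They need not be connected.
\item $K_M+D=\pi^*K_Y$. That is, a local generator of $\cO(mK_Y)$ pulls back to a form with divisor $-mD$.
\end{enumerate}
The model is \emph{compatible} if every closed point of $S_j$, $j\ge1$, has a chart in which it is pulled back from a model $(M_C,G,D_C)$ of $C$ with a $\Gm$-action. This action is to lift the action on $C$, to commute with $G$, and to preserve the divisors.
\end{definition}

An \emph{action} of a torus $T$ on $Y/B$ is an action over $B$ preserving the filtered stratification. An action on a model is a lift that commutes with $G$ and preserves the $D_\nu$, and for which there is a $G\times T$-linearized $\pi$-ample line bundle. We do not ask $T$ to preserve any chart.

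These notions are stable under passing to invariant open subsets, and under base change along a morphism $B'\to B$ of smooth varieties. They are also stable under $Y/B\mapsto Y_N/B_N$, when a further $\Gm$ acts on all the data, including the base and the ample bundle. None of these operations increases the depth.

\subsection{Degeneration to the cone}\label{subsec:degen}
Let $Y/B$ be conical of depth $r\ge1$, with an action of $T$. Write $S=S_r$ and $F=F_r$, with $F^m=\cO_Y$ for $m\le0$. Put
\[
\cY=\Spec_Y\bigoplus_{m\in\Z}F^ms^{-m}\longrightarrow B\times\A^1,\qquad Z=\Spec_S\bigoplus_{m\ge0}F^m/F^{m+1}.
\]
The scheme $\cY$ is $Y\times\Gm$ over $s\ne0$ and is $Z$ over $s=0$. It contains $S\times\A^1$ as a closed subscheme. The grading gives a $\Gm$-action commuting with $T$. This action has weight $-1$ on $\A^1$, and it contracts $Z$ to $Z^{\Gm}=S$.

The same construction applied to $C\times V$ yields $C\times V\times\A^1$. Here the identification over $s\ne0$ is $(c,v,s)\mapsto(s\cdot c,v,s)$. The construction commutes with \'etale base change. Thus a chart $U$ along $S$ gives \'etale $\Gm$-equivariant maps
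\begin{equation}\label{eq:chart}
\cY\longleftarrow\cU\longrightarrow C\times V\times\A^1,
\end{equation}
and the $\cU$ cover $Z$. In particular $Z\to S$ is \'etale locally a product with fibre $C$. The weight of $\Gm$ on $-K_Z$ along $S$ is a locally constant function $\omega:S\to\Q\smallsetminus0$, equal to $\omega(C)$ in a chart. Put
\[
\cY'=\cY\smallsetminus(S\times\A^1),\qquad Z'=Z\smallsetminus S.
\]

\begin{lemma}\label{lem:degen}
\begin{enumerate}
\item $\cY'$ is conical over $B\times\A^1$ of depth $r-1$, with a $T\times\Gm$-invariant filtered stratification extending that of $(Y\smallsetminus S)\times\Gm$. Hence $Z'$ is conical over $B$ of depth $r-1$.
\item Let $(M,G,D)$ be a compatible model of $Y/B$ with an action of $T$. Then $M\times\Gm$, with its divisors, extends to a $G\times T\times\Gm$-scheme $\cM$, projective over $\cY$, with a linearized relatively ample line bundle. In the charts \eqref{eq:chart} adapted to $M$, it is pulled back from $M_C$. Its restrictions to $\cY'$ and $Z'$ are compatible models.
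\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define strata $\cS_j$ of $\cY$ by letting $\cS_j\cup\dots\cup\cS_r$ be the closure of $(S_j\cup\dots\cup S_r)\times\Gm$. Extend each ideal $F_j^m$ from $Y_j\times\Gm$ to the largest ideal on $\cS_0\cup\dots\cup\cS_j$ that restricts to it. These operations are canonical and commute with \'etale base change. The filtered stratification of $C$ is $\Gm$-invariant, so on $C\times V\times\A^1$ they give the filtered stratification pulled back from $C$.

Consider a point of $Z'$, with image $(c,v,0)$ in \eqref{eq:chart}. The image of $U$ in $C\times V$ is open and contains $(0,v)$. It therefore contains $(\lambda c,v)$ for general $\lambda\in\Gm$. Multiplication by $\lambda$ preserves all the data on $C$. So near our point, $\cY'$ is \'etale locally isomorphic over $B\times\A^1$ to $(Y\smallsetminus S)\times\A^1$, together with its filtered stratification. This provides the charts.

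(2) Let $\cY^\circ=(Y\times\Gm)\cup\cS_0$. Extend $M\times\Gm$ to $\cM^\circ\to\cY^\circ$ by normalizing $\cS_0$ in the $G$-torsor over $S_0\times\Gm$. The action of the smooth group $G\times T\times\Gm$ extends. In a chart, let $\cM_U\to\cU$ be the pull-back of $M_C$. It is smooth, and the pull-back of $\cM^\circ$ is an open subset of $\cM_U$ with complement of codimension at least two. In particular $\cM^\circ$ is smooth.

Pull back the linearized ample bundle from $M$ to $M\times\Gm$. Extend it to an equivariant line bundle $\cL$ on $\cM^\circ$, by taking the double dual of an equivariant coherent extension. Let $\mathcal A$ be the push-forward of $\bigoplus_{m\ge0}\cL^{m}$ to $\cY$, and put $\cM=\Proj\mathcal A$.

In a chart, $\cL$ extends uniquely to a $\Gm$-equivariant line bundle $\cL_U$ on $\cM_U$, and $\mathcal A$ is the push-forward of $\bigoplus\cL_U^m$. It remains to see that $\cL_U$ is relatively ample, for then $\cM$ pulls back to $\cM_U$. The set of points of $\cU$ over which $\cL_U$ is ample on the fibre is open and $\Gm$-invariant, and it contains the locus $s\neq0$. Over a line $\{x\}\times\A^1$ with $x$ in the preimage of $S$, the scheme $\cM_U$ is the product of $\A^1$ with the fibre of $M_C$ over the vertex. The numerical class of $\cL_U$ is constant in this family, so $\cL_U$ is ample over $(x,0)$. Every $\Gm$-orbit in the locus $s=0$ has such a point in its closure. So $\cL_U$ is relatively ample.

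We extend the divisors by taking closures. The argument of (1), applied with the models included, shows that the restrictions to $\cY'$ and $Z'$ are compatible.
\end{proof}

\section{The elliptic class of a model}\label{sec:models}

\subsection{Twisted classes}
Let $M$ be smooth over $B$, with $D$ as in Definition~\ref{def:model}(2). Suppose that a diagonalizable group $A$ acts over $B$, preserving each $D_\nu$, and let $\varphi\in A(E)$. On a component $P$ of $M^\varphi$, let $(x_i,u_i)$ be the labelled Chern roots of $T_{M/B}$, and let $(d_\nu,v_\nu)$ be the labelled first Chern class of $\cO(D_\nu)$. Define
\begin{equation}\label{eq:class}
e_\varphi(M/B,D)=\sum_P\ \prod_{u_i=0}x_i\ \prod_iR^1_{u_i}(x_i)\ \prod_\nu\frac{\theta(z)\,R^{\alpha_\nu}_{v_\nu}(d_\nu)}{\theta(\alpha_\nu z)\,R^1_{v_\nu}(d_\nu)}\cap[P]\ \in\CH_*(M^\varphi).
\end{equation}
This expression is a power series in the Chern roots, for the following reasons. The poles of the factors $R^1_0(x_i)$ are cancelled by the $x_i$. If $v_\nu=0$, the $\nu$-th fraction is regular because $\theta(z)\neq0$. If $v_\nu\ne0$, then $P\subset D_\nu$. The sum of the corresponding bundles $\cO(D_\nu)|_P$ is an equivariant quotient of $T_{M/B}|_P$, and we cancel each denominator $R^1_{v_\nu}(d_\nu)$ against a factor of the second product.

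Now let $(M,G,D)$ be a model of $Y/B$ with an action of $T$, and let $a\in T(E)$. Put $n=|G|$ and fix a primitive $n$-th root of unity in $k$. A commuting pair $(g,h)$ in $G$ then defines an action of $A=\mu_n^2\times T$ on $M$. Let $\varphi\in A(E)$ be given by
\[
\varphi(m_1,m_2,\chi)=\frac{m_1-m_2\tau}{n}+a(\chi).
\]
Write $M^{g,h,a}$ and $e_{g,h,a}$ for the resulting fixed locus and class \eqref{eq:class}. The group $A_\varphi$ maps onto $T_a$, so $\pi$ maps $M^{g,h,a}$ to $Y^a$. Put
\[
\Ell_a(M/B)=\frac1{|G|}\sum_{gh=hg}\pi_*e_{g,h,a}\ \in\CH_*(Y^a),
\]
with $G$ and $D$ understood.

For $B=\Spec k$ and $T=1$ this is our definition of $\Ell(M,G,D)$. It is the push-forward of the orbifold elliptic class of \cite{BL05}, up to non-zero normalizing constants that depend only on the dimensions of $M$ and of the cycle. The classes $\Ell_a(M/B)$ commute with restriction to open subsets and with Gysin maps for base change.

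If a further $\Gm$ acts on all the data, the classes $\Ell_a(M_N/B_N)$ define an element $\Ell_a^{\Gm}(M/B)$ of $\hCH(Y^a)$. It is given by \eqref{eq:class} with equivariant Chern roots.

\begin{lemma}\label{lem:torsor}
If $Y=S_0$, then $\Ell_a(M/B)=e_a(Y/B,0)$.
\end{lemma}

\begin{proof}
Here $\pi$ is a $G$-torsor, so $M^{g,h,a}$ is open and closed in $\pi^{-1}(Y^a)$. Let $m$ be a closed point of $\pi^{-1}(Y^a)$. The group $T_a$ acts on the fibre through $m$, commuting with $G$. So there is a homomorphism $\rho:T_a\to G$ with $\lambda m=\rho(\lambda)^{-1}m$. The point $m$ lies in $M^{g,h,a}$ if and only if the two maps
\[
A_\varphi\to\mu_n^2\xrightarrow{(g,h)}G,\qquad A_\varphi\to T_a\xrightarrow{\ \rho\ }G
\]
agree. The character group of $A_\varphi$ is a subgroup of $E$ containing $E[n]$, and $A_\varphi\to\mu_n^2$ is dual to the inclusion of $E[n]$. So every homomorphism from $A_\varphi$ to an abelian subgroup of $G$ factors uniquely through $\mu_n^2$. Thus $m$ lies in $M^{g,h,a}$ for exactly one pair $(g,h)$. For this pair, $T_{M/B}=\pi^*T_{Y/B}$ has the same labelled Chern roots as $T_{Y/B}$. The lemma follows, since $\pi^{-1}(Y^a)\to Y^a$ has degree $|G|$.
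\end{proof}

\subsection{Localization on a bundle of cones}
In the setting of Lemma~\ref{lem:degen}(2), let $M_0\to Z$ be the fibre of $\cM$ over $s=0$. The torus $T\times\Gm$ acts on it over $B$, and we write points of $(T\times\Gm)(E)$ as pairs $(a,b)$. For every $b\in E$, the $\Gm$-fixed locus of $Z^{(a,b)}$ is $S^a$. So we have
\[
\loc:\hCH(Z^{(a,b)})\to\CH_*(S^a)((t)).
\]
Here and below, formulas involving $\omega$ are read on each connected component of $S$.

\begin{prop}\label{prop:jacobi}
For each $a\in T(E)$ there is a meromorphic function $L_M$ on $\C$, with values in a finite-dimensional subspace of $\CH_*(S^a)$, that satisfies \eqref{eq:period} and
\[
\loc\,\Ell^{\Gm}_{(a,b)}(M_0/B)=y^{-\omega b_2}L_M(\tilde b+t)\qquad\text{for all }b\in E.
\]
\end{prop}

\begin{proof}
Fix $(g,h)$, and let $P$ be a component of the $\Gm$-fixed locus of $M_0^{g,h,a}$. It is proper over $S^a$. On $P$, each $x_i$ and each $d_\nu$ has a $\Gm$-weight, $w_i$ or $w'_\nu$, in addition to its label. Put
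\[
\Lambda_P(t)=\prod_{(u_i,w_i)=(0,0)}x_i\ \prod_iR^1_{u_i}(x_i+w_it)\ \prod_\nu\frac{\theta(z)\,R^{\alpha_\nu}_{v_\nu}(d_\nu+w'_\nu t)}{\theta(\alpha_\nu z)\,R^1_{v_\nu}(d_\nu+w'_\nu t)}\cap[P].
\]
As in \eqref{eq:class}, we cancel the denominators with $(v_\nu,w'_\nu)\ne(0,0)$. The Chern roots are nilpotent, so $\Lambda_P$ is a finite sum of fixed cycle classes multiplied by meromorphic functions of $t$. Let
\[
L_M=\frac1{|G|}\sum_{gh=hg}\sum_P\pi_*\Lambda_P .
\]

In a chart, $K_{M_C}+D_C=\pi^*K_C$. Comparing $\Gm$-weights at a point of $P$ gives
\begin{equation}\label{eq:weight}
\sum_iw_i+\sum_\nu(\alpha_\nu-1)w'_\nu=\omega .
\end{equation}
Hence $\Lambda_P$ satisfies \eqref{eq:period}. By \eqref{eq:shift} and \eqref{eq:weight}, the series $y^{-\omega b_2}\Lambda_P(\tilde b+t)$ is obtained from $\Lambda_P(t)$ by replacing the subscripts $u_i$ and $v_\nu$ of the functions $R$ with $u_i+w_ib$ and $v_\nu+w'_\nu b$. These are the labels for the point $(a,b)$.

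The $\Gm$-fixed locus of $M_0^{g,h,(a,b)}$ does not depend on $b$; it is the union of the $P$. The normal bundle of $P$ in $M_0^{g,h,(a,b)}$ has equivariant roots $x_i+w_it$, for those $i$ with $u_i+w_ib=0$ and $w_i\ne0$. Restrict the equivariant class $e_{g,h,(a,b)}$ to $P$ and divide by the product of these roots. The result is exactly $y^{-\omega b_2}\Lambda_P(\tilde b+t)$. Pushing forward and summing gives the formula.
\end{proof}

\section{The elliptic class of a conical variety}\label{sec:class}

Theorem~\ref{thm:main} follows from the next statement, which is suited to induction.

\begin{theorem}\label{thm:induction}
To every conical $Y/B$ with an action of a torus $T$, and every $a\in T(E)$, one can assign a class $\Ell_a(Y/B)\in\CH_*(Y^a)$ with the following properties.
\begin{enumerate}
\item The classes commute with restriction to invariant open subsets, and with Gysin maps for base change along morphisms $B'\to B$ of smooth varieties. If $a$ is the image of $a'$ under a homomorphism of tori $T'\to T$, then $\Ell_{a'}=\Ell_a$.
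\item $\Ell_a(M/B)=\Ell_a(Y/B)$ for every compatible model with an action of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the depth $r$, for all $B$, $T$ and $a$ at once. For $r=0$, put $\Ell_a(Y/B)=e_a(Y/B,0)$. Then (1) is clear and (2) is Lemma~\ref{lem:torsor}.

Let $r\ge1$, and use the notation of \S\ref{subsec:degen}. By Lemma~\ref{lem:degen}(1), the inductive hypothesis applies to $\cY'_N$ over $(B\times\A^1)_N$ with the torus $T$. It also applies to $Z'_N$ over $B_N$ with the torus $T\times\Gm$. By (1), the classes are compatible as $N$ varies. We obtain
\[
\eta\in\hCH\big((\cY')^a\big),\qquad\eta_b\in\hCH\big((Z')^{(a,b)}\big)\quad(b\in E).
\]
Again by (1), we have $0^!\eta=\eta_0$, where $0^!$ is the Gysin map for $s=0$.

\smallskip
\emph{Step 1: the principal parts.} By \eqref{eq:exact}, $\eta_b$ lifts to $\hCH(Z^{(a,b)})$. The lifts form a coset of $i_*\CH_*(S^a)[[t]]$. So $\loc$ is a bijection from the set of lifts to the set of Laurent series having a certain principal part
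\[
p_b\in t^{-1}\CH_*(S^a)[t^{-1}].
\]

Only finitely many $p_b$ are non-zero. Indeed, locally on $S^a$, the algebra $\bigoplus F^m/F^{m+1}$ is generated by finitely many eigenvectors of $T_a\times\Gm$, of weights $(\chi,w)$ with $w>0$. At a point of $(Z')^{(a,b)}$ one of them is non-zero, so $a(\chi)+wb=0$. For all but finitely many $b$, the scheme $(Z')^{(a,b)}$ is therefore empty, and $p_b=0$.

Since $\omega\ne0$, Lemma~\ref{lem:cousin} gives a unique function $L$ with these principal parts. Let $\xi_0\in\hCH(Z^a)$ be the unique lift of $\eta_0$ with $\loc\xi_0=L(t)$.

\smallskip
\emph{Step 2: the definition.} By \eqref{eq:exact}, the lifts of $\eta$ to $\hCH(\cY^a)$ form a coset of $j_*\hCH(S^a\times\A^1)$, where $j$ is the inclusion. We have $0^!j_*=i_*0^!$. The map $0^!:\hCH(S^a\times\A^1)\to\hCH(S^a)$ is bijective, and $i_*$ is injective. Hence $0^!$ is a bijection from the lifts of $\eta$ to the lifts of $\eta_0$. Let $\xi$ be the unique lift of $\eta$ with $0^!\xi=\xi_0$. We define $\Ell_a(Y/B)$ to be the image of $\xi$ under the restriction
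\[
\hCH(\cY^a)\to\hCH(Y^a\times\Gm)=\CH_*(Y^a).
\]

The family $((Y\smallsetminus S)\times\Gm)_N$ is the base change of $Y\smallsetminus S$ along the projection $B\times(\A^{N+1}\smallsetminus0)\to B$. So the new class restricts on $Y\smallsetminus S$ to the one already defined. The formation of $\eta$ and the $\eta_b$ commutes with the three operations in (1), by induction. So do $i_*$ and $\loc$. The $p_b$, $L$, $\xi_0$ and $\xi$ are characterized uniquely by these data, so they commute with the three operations too. This proves (1).

\smallskip
\emph{Step 3: comparison with a model.} Let $M$ be a compatible model, with $\cM$ and $M_0$ as above. By Lemma~\ref{lem:degen}(2) and the inductive hypothesis, $\Ell^{\Gm}_a(\cM/B\times\A^1)$ is a lift of $\eta$, and $\Ell^{\Gm}_{(a,b)}(M_0/B)$ is a lift of $\eta_b$ for each $b$.

By Proposition~\ref{prop:jacobi}, the function $L_M$ thus has principal parts $p_b$ and satisfies \eqref{eq:period}. So $L_M=L$ by Lemma~\ref{lem:cousin}. Taking $b=0$ gives
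\[
0^!\,\Ell^{\Gm}_a(\cM/B\times\A^1)=\Ell^{\Gm}_{(a,0)}(M_0/B)=\xi_0 .
\]
By Step 2, $\Ell^{\Gm}_a(\cM/B\times\A^1)=\xi$. Restricting to $s\ne0$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B=\Spec k$ and $T=1$ in Theorem~\ref{thm:induction}. A model always carries a $G$-linearized $\pi$-ample line bundle, so it has an action of the trivial torus. This proves all but the last assertion.

Suppose that $k$ has characteristic zero and $Y$ is log terminal. Take a log resolution that is functorial for smooth morphisms \cite[Chapter 3]{Kollar}, with its discrepancy divisor. Its log discrepancies $\alpha_\nu$ are positive. By functoriality it is pulled back, in each chart, from a $\Gm$-equivariant resolution of the cone. It is therefore a compatible model, and its class is by definition that of \cite{BL03,BL05}.
\end{proof}

\section{The McKay correspondence}\label{sec:mckay}

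Let $M$, $G$ and $X$ be as in Theorem~\ref{thm:mckay}. Let $q:M\to Y=M/G$ be the quotient map, and let $f:X\to Y$ be the resolution.

\subsection{The conical structure}
Let $1=n_0<n_1<\dots<n_r$ be the orders of the stabilizers of points of $M$. Let $S_j\subset Y$ be the image of the set of points with stabilizer of order $n_j$. In $q^{-1}(Y_j)$ this set is a disjoint union of fixed loci, so it is a smooth closed subvariety. Let $I_j$ be its ideal, and put $F_j^m=(q_*I_j^m)^G$.

Let $x\in M$ have stabilizer $H\neq1$, and let $W=T_xM$. Since $|H|$ is invertible, an invariant neighbourhood of $x$ has an equivariant \'etale map to $W$ sending $x$ to $0$. Thus $M\to Y$ is \'etale locally isomorphic, at $q(x)$, to $G\times^HW\to W/H$. This isomorphism preserves stabilizers, and hence the filtered stratifications. Write $W=W'\oplus W^H$ as representations of $H$. Then
\[
W/H=C\times W^H,\qquad C=W'/H .
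\]
Grade $C$ by the scaling action on $W'$. The group $H$ contains no reflections, so $\omega(C)=\dim W'>0$. The filtered stratification is pulled back from a $\Gm$-invariant one on $C$, and its last filtration is the weight filtration. So $Y$ is conical. Moreover $(M,G,0)$ is a compatible model, with $M_C=G\times^HW'$.

\subsection{Crepant valuations}
Let $O$ be the henselization of $W$ at $0$. Then $O^H$ is the henselization of $Y$ at $q(x)$.

\begin{lemma}\label{lem:monomial}
Let $v$ be the valuation of an exceptional divisor of $X\times_Y\Spec O^H$, and let $w$ be a normalized discrete valuation of $\operatorname{Frac}O$ lying over $v$. Then the ideals $\{u\in O:w(u)\ge m\}$ are generated by homogeneous polynomials on $W'$.
\end{lemma}

\begin{proof}
The extension is tame. So the inertia group of $w$ is cyclic of order $e$, the ramification index. Let $g$ be a generator. Choose a uniformizer $\varpi$ with $g^*\varpi=\zeta\varpi$, where $\zeta$ is a primitive $e$-th root of unity. Choose linear coordinates $x_1,\dots,x_d$ on $W$, adapted to $W'\oplus W^H$, with $g^*x_i=\zeta^{a_i}x_i$ and $0\le a_i<e$. Since $g$ acts trivially on the residue field $\kappa$ of $w$, we have $w(x_i)\equiv a_i\pmod e$. In particular $w(x_i)\ge a_i$.

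Let $A(w)$ be the order of $dx_1\wedge\dots\wedge dx_d$ as a section of $\Omega^d(\log\varpi)$. Since $f$ is crepant and the extension is tame, $A(w)=e$. Each $\dlog x_i$ is a section of $\Omega^1(\log\varpi)$, so
\begin{equation}\label{eq:ineq}
e=A(w)\ge\sum_iw(x_i)\ge\sum_ia_i .
\end{equation}
The centre of $w$ on $\Spec O$ has codimension at least two. Applying the first inequality of \eqref{eq:ineq} to \'etale coordinates at the generic point of the centre, two of which vanish there, gives $A(w)\ge2$. Hence $g\ne1$, and $\sum a_i>0$. The line $\Omega^d(\log\varpi)$ has a $g$-invariant generator, so $A(w)\equiv\sum a_i\pmod e$. It follows that $\sum a_i=e$, and that equality holds throughout \eqref{eq:ineq}.

Thus $w(x_i)=a_i$, and the $\dlog x_i$ form a basis of $\Omega^1(\log\varpi)\otimes\kappa$. The initial forms $\bar x_i\in\gr_w=\kappa[\varpi^{\pm1}]$ therefore have linearly independent differentials. Since $k$ is perfect, they are algebraically independent over $k$.

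Let $J^m\subset O$ be the ideal generated by the monomials of weight at least $m$ in those $x_i$ with $a_i>0$, where $x_i$ has weight $a_i$. These $x_i$ are linear forms on $W'$. The ring $\gr_JO$ is the polynomial ring in these variables over the regular local ring $O/J^1$. It is a domain, algebraic over $k[x_1,\dots,x_d]$. The natural map $\gr_JO\to\gr_w$ is injective on $k[x_1,\dots,x_d]$, so it is injective. Hence $J^m=\{u\in O:w(u)\ge m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mckay}]
We show that $(X,1,0)$ is a compatible model. The variety $Y$ is $\Q$-factorial. So the exceptional locus of $f$ is a divisor, and $f$ is an isomorphism over the smooth locus, since it is crepant. For the same reason there is an exceptional divisor $\Gamma$ with $\cO(-\Gamma)$ relatively ample. After replacing $\Gamma$ by a multiple, $X$ is the blow-up of the ideal $\mathfrak a=f_*\cO(-\Gamma)$.

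The ideal $\mathfrak aO^H$ is cut out by finitely many conditions $v(u)\ge m_v$, with $v$ as in Lemma~\ref{lem:monomial}. So it has the form $O^H\cap\bigcap_vJ_vO$, for homogeneous ideals $J_v\subset k[W']$. Put
\[
\mathfrak b=k[C]\cap\bigcap_vJ_v .
\]
The ring $O^H$ is flat over $k[C]$, and $O=O^H\otimes_{k[C]}k[W']$. Hence $\mathfrak aO^H=\mathfrak bO^H$. The blow-up $X_C$ of the homogeneous ideal $\mathfrak b$ carries a $\Gm$-action, and $X$ is pulled back from $X_C$ in a chart at $q(x)$.

Over a neighbourhood of the vertex, $X_C$ is therefore smooth and crepant, and it is an isomorphism over the open stratum. By the $\Gm$-action these properties hold over all of $C$. So $(X,1,0)$ is compatible, and Theorem~\ref{thm:main} gives
\[
\Ell(X,1,0)=\Ell(Y)=\Ell(M,G,0).
\]

If $M$ is projective, taking degrees gives the equality of genera. To obtain \eqref{eq:chi}, let $\tau\to i\infty$. Consider a Chern root $x$ with label $u=\lambda-\lambda'\tau$, where $0\le\lambda,\lambda'<1$. Then
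\[
y^{1/2}R^1_u(x)\longrightarrow
\begin{cases}
\dfrac{1-ye^{-2\pi i(x+\lambda)}}{1-e^{-2\pi i(x+\lambda)}}&\text{if }\lambda'=0,\\[8pt]
y^{\lambda'}&\text{if }\lambda'>0.
\end{cases}
\]
By the Lefschetz--Riemann--Roch formula for tame automorphisms \cite{Do}, the term of $(g,h)$, multiplied by $y^{(\dim M)/2}$, tends to the Brauer trace of $g$ on
\[
\sum_{\alpha,i,j}y^\alpha(-y)^i(-1)^jH^j(M^h_\alpha,\Omega^i).
\]
Averaging over $g\in C_G(h)$ gives \eqref{eq:chi}.
\end{proof}

\section{Flops and Krichever's genus}\label{sec:flops}

\begin{proof}[Proof of Corollary~\ref{cor:flops}]
Let $Q$ be the multiplicative class of the power series $xR^1(x)$, whose constant term is non-zero. Let $\sigma^!$ be the refined Gysin map of the section, and let $\pi_i:X_i\to Y$ be the projections. The normal bundle of $X_i$ in $\tilde X_i$ is $\pi_i^*\cE$. So Theorem~\ref{thm:main} gives
\[
\pi_{i*}\big(Q(T_{X_i})\cap[X_i]\big)=Q(\cE)^{-1}\cap\sigma^!\Ell(\tilde Y),\qquad i=1,2.
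\]
Both classes $c_1(X_i)$ are pulled back from the class $-K_{\tilde Y}-c_1(\cE)$ on $Y$. Hence, for every $\kappa\in\C$, the number
\[
\int_{X_i}Q(T_{X_i})\,e^{\kappa c_1(X_i)}
\]
is independent of $i$. Up to normalization, the series $xR^1(x)e^{\kappa x}$ are the characteristic series of Krichever's genus, and its coefficient ring embeds in the functions of these parameters \cite{Kr,H}. So $\phi(X_1)=\phi(X_2)$.

The kernel of $\phi$ on $\MGL^*\otimes\Q$ is $\mathcal I_{fl}\otimes\Q$ by \cite{LYZ1}. If the $X_i$ have trivial canonical bundle, their classes lift to $\MSL$ by \cite[\S3]{LYZ2}. With $p$ the exponential characteristic, the kernel of $\phi$ on the image of $(\MSL^\wedge_\eta)^*[1/2p]$ in $\MGL^*[1/2p]$ is $\mathcal I^{\SL}_{fl}$ by \cite[Theorem A]{LYZ2}.
\end{proof}

We end with two families of examples.

\begin{example}
Suppose that $Y$ has isolated singularities, each \'etale locally isomorphic to the vertex of a normal $\Q$-Gorenstein weighted cone $C$ with $\omega(C)\ne0$. Then $Y$ is conical of depth one. The condition on $\omega(C)$ is automatic if $C$ has a $\Gm$-equivariant crepant resolution. Indeed, the resolution has a fixed component at which all tangent weights are non-negative and some are positive, and their sum is $\omega(C)$. So any two projective crepant resolutions of $Y$ that are locally equivariant have the same elliptic class.
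\end{example}

\begin{example}
Let $\mathcal V_1,\mathcal V_2$ be vector bundles of rank $n$ on a smooth variety, and let $0<r<n$. Let $\tilde Y\subset\Hom(\mathcal V_1,\mathcal V_2)$ be the locus of maps of rank at most $r$. Let $S_j$ be the locus of rank $r-j$, filtered by the powers of its ideal.

Row and column operations give charts along $S_j$. The cone $C$ consists of the square matrices of size $n-r+j$ and rank at most $j$, and $\omega(C)=j(n-r+j)$. One small resolution records an $r$-dimensional subspace containing the image. The other records an $(n-r)$-dimensional subspace of the kernel. Both are compatible.

Corollary~\ref{cor:flops} therefore applies to this Grassmann flop. It also applies to the flop defined by an arbitrary map $\mathcal V_1\to\mathcal V_2$ on a smooth projective variety, provided that the two resolutions of its degeneracy locus are smooth of the expected dimension. The case $n=2$, $r=1$ is the classical flop.
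\end{example}

\end{document}
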